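\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{{\hat{\mathbb{C}}}}
\newcommand{\uD}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\bar{\mathcal{L}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tE}{\mathtt{E}}
\newcommand{\tX}{\mathtt{X}}
\newcommand{\tB}{\mathtt{B}}
\newcommand{\tT}{\mathtt{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title{\bf Hypotrochoid fields and Virasoro descendants:\\ a short proof on the Riemann sphere}
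\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conformal restriction systems axiomatize the expected behavior of conformal loop ensembles. Doyon showed that in every such system, the leading Fourier modes of the variable detecting a small loop of hypotrochoid shape have the correlation functions of explicit Virasoro descendants of the identity. We prove this directly from the axioms, for any central charge, any number of insertions and any finitely connected region with Jordan boundaries. The boundary is treated as one more variable on the Riemann sphere, so that the only domain to be studied is the exterior of a single hypotrochoid. There, one application of the method of images gives the central charge, conformal covariance and the limit of a vanishing hole. The theorem then follows from Taylor's formula. The proof does without the relative partition function, the factorization of conformal maps and the vertex operator algebra of conformal derivatives.
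\end{abstract}

\tableofcontents

\section{Introduction}

Every two-dimensional conformal field theory (CFT) \cite{BPZ,DFMS} contains a stress-energy tensor. This field and its descendants form the Virasoro vertex operator algebra \cite{LL}, and their insertions in correlation functions are governed by the conformal Ward identities.

Schramm-Loewner evolution (SLE) \cite{S} and conformal loop ensembles (CLE) \cite{Sh,ShW} describe critical points by random curves instead, and local fields have to be built out of these curves. Doyon \cite{D} did this for a family of descendants, in an axiomatic setting which he called a conformal restriction system. He considered the variable that detects a loop along a hypotrochoid with $k$ arms and of size $\ep$. His main theorem says that the Fourier mode of spin $km$ in the orientation of the curve, divided by $\ep^{km}$, tends to an explicit descendant of level $km$.

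The proof in \cite{D} has three substantial inputs. The existence of a central charge is imported from \cite{DTCLE}. It is extended to multiply connected regions by a factorization theorem for conformal maps. Finally, the transformation laws of all descendants and their vertex operator algebra are imported from \cite{Dhigher}.

We give a proof that uses none of these. It rests on three observations.
\begin{itemize}
\item An expectation on any region is an expectation on the sphere, with a loop variable inserted on each boundary component. Hence the only domain to be studied is the exterior of the hypotrochoid being shrunk, which is simply connected with analytic boundary.
\item Descendants are contour integrals of products of stress-energy tensors. Hence the only transformation law needed is that of the stress-energy tensor.
\item On a simply connected analytic domain, the method of images expresses the stress-energy tensor through derivatives that leave the boundary fixed. This one formula gives the central charge, conformal covariance, and the limit in which the hole closes.
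\end{itemize}
The proofs of the main theorems use only standard function theory, the uniform boundedness principle and Taylor's formula. They also cover products that mix the two chiralities.

Section \ref{sectContext} sets up the axioms and the Ward identities, and reviews earlier work. The theorems are stated in Section \ref{sectResults}. Section \ref{sectAnalysis} recovers from them the formulas in which \cite{D} expresses the reconstruction. Section \ref{sectProofs} contains the proofs, and Section \ref{sectConclusion} some closing remarks.

\section{Context}\label{sectContext}

\subsection{Conformal restriction systems}

A {\em region} is a connected open subset of the Riemann sphere $\hC$ bounded by finitely many disjoint Jordan curves, possibly none. Conformal maps are univalent, $\uD$ is the unit disk, and $\{g,z\}$ is the Schwarzian derivative.

A conformal restriction system \cite[Sect.~5.1]{D} provides a complex linear space $\hat{\mathfrak X}$ of {\em variables}. Variables have closed supports, and those with disjoint supports can be multiplied, commutatively and associatively. A map $g$ conformal on a connected neighborhood of the support acts by $\tX\mapsto g\cdot\tX$, compatibly with sums, products and composition. For each region $A$ there is a linear functional $\E[\cdot]_A$ on the variables supported in $A$, with $\E[\one]_A=1$. We write $\bra\tX\ket:=\E[\tX]_\hC$.

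Let $h$ be a vector field holomorphic on a connected neighborhood of the support, with flow $g^h_t$. We put $\nabla_h\tX=\frac{d}{dt}\,g^h_t\cdot\tX\big|_{t=0}$, the derivative being taken outside the expectation. In $\nabla_{h_1}\cdots\nabla_{h_p}\tX$ the rightmost flow acts first. We use the following parts of the axioms.
\begin{enumerate}
\item {\bf Loop variables.} For each Jordan curve $\alpha$ there is a variable $\tE(\alpha)$ supported on $\alpha$, with $\bra\tE(\alpha)\ket=1$. Its image $g\cdot\tE(\alpha)$ is a nonzero multiple of $\tE(g(\alpha))$.
\item {\bf Conformal invariance.} $\E[g\cdot\tX]_{g(A)}=\E[\tX]_A$ for $g$ conformal on $A$.
\item {\bf Restriction.} If $\alpha\subset A$, then $\E[\tE(\alpha)]_A\neq0$. If moreover $\tX$ is supported in a component $A'$ of $A\setminus\alpha$, then $\E[\tE(\alpha)\tX]_A=\E[\tE(\alpha)]_A\,\E[\tX]_{A'}$.
\item {\bf Smoothness.} The quantities $\E[\nabla_{h_1}\cdots\nabla_{h_p}\,g\cdot\tX]_A$ exist, and are real-linear and continuous in each $h_i$. They are $C^\infty$ when $g$ and the $h_i$ depend smoothly on finitely many real parameters. Their derivatives obey the chain rule: one differentiates each $h_i$ in turn, and uses $\frac{d}{dt}\,g_t\cdot\tX=\nabla_{\dot g_t\circ g_t^{-1}}\,g_t\cdot\tX$.
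\item {\bf Local covering.} Let $A_j$ be Jordan domains whose complements contain $w$ and have diameters tending to $0$. For $\tX$ supported away from $w$, $p\ge0$ and fixed $h_i$, we have $\E[\nabla_{h_1}\cdots\nabla_{h_p}\tX]_{A_j}\to\bra\nabla_{h_1}\cdots\nabla_{h_p}\tX\ket$.
\end{enumerate}
In CLE, $\tE(\alpha)$ is the renormalized indicator that a loop follows $\alpha$. That CLE satisfies the axioms is conjectured in \cite{D}, and is not addressed here.

\begin{rema}
In \cite{D}, derivatives are introduced for maps conformal on an {\em annular} set containing the support. The main theorem there, however, allows insertions at arbitrary points $w_1,\ldots,w_N$ off the support. Both its CFT side and its proof then involve iterated derivatives with poles at all these points. We therefore read the last two axioms as they are used there, for any connected neighborhood of the support. The distinction only arises if the support separates the $w_i$. Otherwise each derivative taken below has its singularities in at most two complementary components of the support, and the annular wording suffices.
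\end{rema}

We split $\nabla_h$ into parts $\cL_h$ and $\bL_h$, complex-linear and antilinear in $h$, so that $\nabla_{ah}=a\cL_h+\bar a\bL_h$ for $a\in\C$. The chain rule and the symmetry of second derivatives give $[\nabla_f,\nabla_h]=\nabla_{f'h-fh'}$, whence
\begin{equation}\label{witt}
[\cL_f,\cL_h]=\cL_{f'h-fh'},\qquad[\cL_f,\bL_h]=0.
\end{equation}
Conjugating flows gives $g\cdot\nabla_h\tX=\nabla_{g_*h}\,g\cdot\tX$, where $g_*h$ is the push-forward of $h$.

Let $A$ have boundary components $\gamma_i$. Applying Restriction to one $\gamma_i$ after another shows that $\bra\tX\prod_i\tE(\gamma_i)\ket$ is $\E[\tX]_A$ times a nonzero factor independent of $\tX$. Thus
\begin{equation}\label{sphere}
\E[\tX]_A=\bra\tB_A\tX\ket,\qquad \tB_A:=\frac{\prod_i\tE(\gamma_i)}{\bra\prod_i\tE(\gamma_i)\ket}.
\end{equation}
For a Jordan domain, $\tB_A=\tE(\p A)$.

\subsection{Conformal Ward identities}

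The CFT side of the theorem is defined by the Ward identities. Fix two constants $c,\tilde c\in\C$, to be determined later. An {\em observable} $\Or$ of degree $n$ is a formal product of a variable $\tX$ and $n$ symbols $T(z_i)$ or $\bar T(z_i)$. The positions $z_i\in\C$ are distinct and off the support of $\tX$, and count as part of the support of $\Or$. Everything extends to linear combinations. Conformal maps keeping the $z_i$ finite act factor by factor, with
\[
g\cdot T(z)=g'(z)^2\,T(g(z))+\frac{c}{12}\{g,z\},\qquad
g\cdot\bar T(z)=\overline{g'(z)}^{\,2}\,\bar T(g(z))+\frac{\tilde c}{12}\overline{\{g,z\}}.
\]
With $h_z(x):=1/(z-x)$, correlation functions are defined recursively by
\begin{equation}\label{ward}
\bra T(z)\Or\ket=\bra\cL_{h_z}\Or\ket,\qquad
\bra\bar T(z)\Or\ket=\bra\bL_{h_z}\Or\ket,\qquad
\bra\Or\ket_A=\bra\tB_A\Or\ket .
\end{equation}
Each statement below about $T$ has a twin for $\bar T$ with the same proof.

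Call a functional on observables {\em smooth} if it satisfies Smoothness in $\tX$, with the $z_i$ counted among the parameters. If it is also holomorphic in the positions of the $T$'s and antiholomorphic in those of the $\bar T$'s, then derivatives of whole observables exist. They obey the chain rule, (\ref{witt}) and the Leibniz rule, with
\begin{equation}\label{lieT}
\cL_hT=h\,\p T+2h'T+\frac c{12}h''',\qquad\bL_hT=0.
\end{equation}
By induction on the degree, $\bra\cdot\ket$ has these properties. Indeed, (\ref{ward}) and (\ref{lieT}) express $\bra\Or\ket$ as a finite sum of iterated derivatives of $\tX$ in the directions $\p_{z_i}^rh_{z_i}$, with rational coefficients.

We record two standard facts. First, the order of the factors is immaterial. We have
\begin{equation}\label{ope}
\bra T(z)T(y)\Or\ket=\frac{c/2}{(z-y)^4}\bra\Or\ket
+\Big(\frac2{(z-y)^2}+\frac{1}{z-y}\,\p_y\Big)\bra\cL_{h_y}\Or\ket
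+\bra\cL_{h_y}\cL_{h_z}\Or\ket .
\end{equation}
Subtract the same expression with $z$ and $y$ exchanged. The middle terms leave a derivative in the direction $-(z-y)h_z^2h_y^2$, and by (\ref{witt}) the last terms leave its opposite. Similarly $\bra T(z)\bar T(y)\Or\ket=\bra\bL_{h_y}\cL_{h_z}\Or\ket=\bra\bar T(y)T(z)\Or\ket$, and this is continuous across $z=y$.

Second, $\bra G\cdot\Or\ket=\bra\Or\ket$ for every M\"obius map $G$. If this holds in degree $n$, then
\begin{equation}\label{global}
\bra\cL_h\Or\ket=0\quad\mbox{for every vector field $h$ holomorphic on $\hC$}
\end{equation}
in that degree. Since $G_*h_z-G'(z)^2h_{G(z)}$ is such a field, (\ref{ward}) gives invariance in degree $n+1$.

Descendants are defined by integrals over small circles around $w$, with radii decreasing from left to right:
\[
(L_{n_1}\cdots L_{n_j}\one)(w)=\oint\frac{dz_1}{2\pi i}(z_1-w)^{n_1+1}\cdots\oint\frac{dz_j}{2\pi i}(z_j-w)^{n_j+1}\;T(z_1)\cdots T(z_j).
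\]
The last term of (\ref{ope}) is regular at $z=y$. So, by the usual contour argument \cite[Ch.~6]{DFMS}, the $L_n$ obey the Virasoro relations with central charge $c$, and $L_n\one=0$ for $n\geq-1$. Hence $v(w)$ is defined, and holomorphic in $w$, for every $v$ in the vacuum module.

For $n\ge2$, the integral $\oint\frac{dz}{2\pi i}(z-w)^{1-n}h_z(x)$ vanishes for $x$ inside the circle, and equals $\ell_n(x):=-(x-w)^{1-n}$ outside. By (\ref{ward}) and the Leibniz rule, $\bra(L_{-n}v)(w)\Or\ket=\bra v(w)\cL_{\ell_n}\Or\ket$. Iterating,
\begin{equation}\label{desc}
\bra(L_{-n_j}\cdots L_{-n_1}\one)(w)\,\Or\ket=\bra\cL_{\ell_{n_1}}\cdots\cL_{\ell_{n_j}}\Or\ket\qquad(n_i\geq2).
\end{equation}

\subsection{Relevant previous results}

Ward identities were derived from conformal restriction by Friedrich and Werner \cite{FW} on the boundary, and by Doyon, Riva and Cardy \cite{DRC} in the bulk, both at $c=0$. The idea of removing a small disk, applying a map with a pole inside it and taking a Fourier mode is from \cite{DRC}. Doyon \cite{DTCLE} treated one ellipse at general $c$, and proved that the one-point function on a simply connected analytic domain is a Schwarzian derivative. That conformal derivatives of invariant functions transform as quadratic differentials is a result of \cite{Dcalc}. We reprove the cases of these two facts that we need.

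Theorems \ref{thmExp} and \ref{thmMain} below are Theorems 3.1 and 3.2 of \cite{D}, with an explicit remainder and with both chiralities allowed together. They are reviewed in \cite{Drev}, and we know of no proof other than that of \cite{D}. We keep from it the maps $x+t(x-w)^{1-k}$, the identity (\ref{sphere}), the treatment of one curve at a time, and the derivation of the coefficients from the velocity of the inverse map. Bauer and Bernard \cite{BB} used a related differential equation to implement finite conformal maps by Virasoro operators.

The method of images in CFT is due to Cardy \cite{Cardy}. Ward identities are formulated through Lie derivatives in \cite{Dcalc} and by Kang and Makarov \cite{KM}. Subsection \ref{ssectRough} uses the quasiconformal form of Schiffer's variation, due to Gardiner \cite{Gar}. For the SLE loop measure, Virasoro representations have been obtained from infinitesimal restriction in \cite{GQW,BJ}; those works are not used here.

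\section{Results}\label{sectResults}

Throughout, a conformal restriction system is fixed.

\subsection{Hypotrochoids}

Let $k\geq2$ be an integer, $b>(k-1)^{1/k}$, $w\in\C$ and $u=\ep e^{i\theta}$ with $\ep>0$. We denote by $\tE_k(w,u,b)$ the loop variable of the hypotrochoid
\begin{equation}\label{hypo}
\big\{w+u\big(be^{i\varphi}+b^{1-k}e^{i(1-k)\varphi}\big):\varphi\in[0,2\pi)\big\}.
\end{equation}

\subsection{Asymptotic expansion}

\begin{theorem}\label{thmExp}
Let $A\ni w$ be a region and let $\tX\in\hat{\mathfrak X}$ be supported in $A\setminus\{w\}$. There are numbers $a_{m,m'}(\ep)$, independent of $\theta$, such that for every $M\ge0$, uniformly in $\theta$,
\begin{equation}\label{expansion}
\E[\tE_k(w,u,b)\,\tX]_A=\sum_{m+m'\leq M}\frac{u^{km}\bar u^{km'}}{m!\,m'!}\,a_{m,m'}(\ep)+O(\ep^{k(M+1)}).
\end{equation}
As $\ep\to0$, each $a_{m,m'}(\ep)$ has a limit independent of $b$. The limit of $a_{0,0}$ is $\E[\tX]_A$, that of $a_{m,0}$ is holomorphic in $w$, and that of $a_{0,m}$ is antiholomorphic in $w$.
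\end{theorem}

The last two limits are denoted $\E[\tT_{k,m}(w)\tX]_A$ and $\E[\bar\tT_{k,m}(w)\tX]_A$, and define the {\em hypotrochoid fields}. Collecting the terms with equal $m-m'$ gives the form used in \cite{D},
\[
\tE_k(w,u,b)\sim\one+o(1)+\sum_{m\geq1}\frac{u^{km}}{m!}\big(\tT_{k,m}(w)+o(1)\big)+\sum_{m\geq1}\frac{\bar u^{km}}{m!}\big(\bar\tT_{k,m}(w)+o(1)\big),
\]
where the $o(1)$ terms do not depend on $\theta$.

Let $\Lim_u$ denote averaging over $\theta$ and then letting $\ep\to0$. By (\ref{expansion}) with $M=m$,
\[
\tT_{k,m}(w)=\Lim_u\;m!\,u^{-km}\,\tE_k(w,u,b)
\]
inside expectations. The average may be taken over $[0,2\pi)$, or over any fixed number $Q>2km$ of equally spaced angles. All statements hold for both choices. With the second, $\tT_{k,m}(w)$ is a limit of elements of $\hat{\mathfrak X}$ itself.

\subsection{Virasoro descendants}

For finite sequences $\lambda=(\lambda_1,\ldots,\lambda_j)$ of positive integers, define $C_{(1)}=1$ and otherwise
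\begin{equation}\label{Crec}
C_{(\lambda_1,\ldots,\lambda_j)}=\delta_{\lambda_j,1}\,C_{(\lambda_1,\ldots,\lambda_{j-1})}+\sum_{i=1}^j(\lambda_i-1)\,C_{(\lambda_1,\ldots,\lambda_i-1,\ldots,\lambda_j)}.
\end{equation}
Put
\[
\cT_{k,m}=\sum_{j\ge1}\ \sum_{\lambda_1+\cdots+\lambda_j=m}C_\lambda\,(k-1)^{m-j}\,L_{-k\lambda_j}\cdots L_{-k\lambda_1}\one,
\]
and define $\bar\cT_{k,m}$ in the same way from $\bar T$. For example, $\cT_{k,1}=L_{-k}\one$ and $\cT_{k,2}=(L_{-k}^2+(k-1)L_{-2k})\one$. The main result is the following.

\begin{theorem}\label{thmMain}
There is a number $c\in\C$, depending only on the system, such that the following holds with $\tilde c=c$. Let $A$ be a region, let $w_1,\ldots,w_N\in A\cap\C$ be distinct, and let $\tX\in\hat{\mathfrak X}$ be supported in $A\setminus\{w_1,\ldots,w_N\}$. Then for all $k_i\geq2$, $m_i\geq1$ and $b_i>(k_i-1)^{1/k_i}$,
\begin{equation}\label{main}
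\Lim_{u_1}\cdots\Lim_{u_N}\;\E\Big[\tX\prod_{i=1}^N m_i!\,u_i^{-k_im_i}\,\tE_{k_i}(w_i,u_i,b_i)\Big]_A
=\Big\bra\tX\prod_{i=1}^N\cT_{k_i,m_i}(w_i)\Big\ket_A .
\end{equation}
For any set of indices $i$, one may replace $u_i^{-k_im_i}$ by its conjugate and $\cT_{k_i,m_i}$ by $\bar\cT_{k_i,m_i}$.
\end{theorem}

The right-hand side is symmetric in its factors, so the order of the limits is immaterial. Also, a linear combination of hypotrochoid fields vanishes in all expectations exactly when the same combination of descendants vanishes in all correlation functions. In the terms of \cite[Defs.~2.2, 2.3]{D}, the hypotrochoid fields form a consistent set, and $\tT_{k,m}\equiv\cT_{k,m}$ and $\bar\tT_{k,m}\equiv\bar\cT_{k,m}$ are reconstructions with respect to $\hat{\mathfrak X}$.

As a complement, we show that the right-hand side of (\ref{main}) obeys the rules of boundary CFT, however rough the boundary.

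\begin{theorem}\label{thmCov}
With the same $c$, we have $\bra g\cdot\Or\ket_{g(A)}=\bra\Or\ket_A$ for every conformal map $g$ of a region $A$ onto a region, and every observable $\Or$ supported in $A$. If $A$ is a Jordan domain and $s$ maps it conformally onto $\uD$ with $s(z)=0$, then
\begin{equation}\label{disk}
\bra T(z)\Or\ket_A=\frac c{12}\{s,z\}\,\bra\Or\ket_A+s'(z)^2\,\big\bra\big(\bL_{s^3/s'}-\cL_{1/(ss')}\big)\Or\big\ket_A .
\end{equation}
\end{theorem}

This contains the Schwarzian formulas of \cite[Thms.~5.1, 5.2]{D}, including the non-analytic boundaries for which the proof was postponed there.

\section{Analysis and discussion}\label{sectAnalysis}

The meaning of the reconstruction is specified in \cite[Sect.~4.1]{D} by two formulas. We check that the correlation functions (\ref{ward}) satisfy both. Of this section, only (\ref{move}) is used in the proofs.

\subsection{Relation to the relative partition function}

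Let $\Or$ be supported in $A$. Let $g$ be conformal and close to the identity on a connected neighborhood of $\p A$ and of the support, and let $g\cdot A$ be the nearby region bounded by $g(\p A)$. The variable $g\cdot\tB_A$ is a multiple of $\tB_{g\cdot A}$, and $\bra\tB_{g\cdot A}\ket=1$. Therefore
\begin{equation}\label{move}
\bra g\cdot(\tB_A\Or)\ket=\bra g\cdot\tB_A\ket\;\bra g\cdot\Or\ket_{g\cdot A}.
\end{equation}

Let $D\ni w$ be a small disk. The relative partition function of \cite{D} is $Z(\p A,\p D)=1/\E[\tB_A]_{\hC\setminus\overline D}$. If $g$ is conformal near $\hC\setminus D$, then Conformal invariance on $\hC\setminus\overline D$ gives
\[
\bra g\cdot\tB_A\ket=\frac{Z(g(\p A),g(\p D))}{Z(\p A,\p D)}.
\]
Insert this in (\ref{move}), differentiate, and apply (\ref{desc}) to $\tB_A\Or$. The result is
\[
\bra(L_{-n_j}\cdots L_{-n_1}\one)(w)\,\Or\ket_A=Z^{-1}\,\Delta[\ell_{n_j}]\cdots\Delta[\ell_{n_1}]\,\big(Z\,\bra\Or\ket_A\big).
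\]
Here $\Delta[h]$ is the holomorphic derivative along $h$ of a function of $(\Or,\p A,\p D)$; such operators compose in the order opposite to that of the $\cL_h$. This is the differential operator of \cite{D}. Since $\Or$ may contain other descendants, the formula can be used recursively, as it is there.

\subsection{Relation to the Virasoro vertex operator algebra}

Let $Y$ be the vertex operator map of the vacuum module, let $\omega=L_{-2}\one$, and suppose that $0\in A$ is off the support of $\Or$. We claim that the Laurent series of $\bra v(w)v'(0)\Or\ket_A$ at $w=0$ is $\bra(Y(v,w)v')(0)\Or\ket_A$.

This is clear for $v=\one$. To pass from $v$ to $L_nv$, replace the circle around $w$ by the difference of two circles around $0$, one with $|z|>|w|$ and one with $|z|<|w|$. Expand $(z-w)^{n+1}$ on each and use the claim for $v$. This produces at $0$ the vector
\[
{\rm Res}_z\Big((z-w)^{n+1}Y(\omega,z)Y(v,w)-(-w+z)^{n+1}Y(v,w)Y(\omega,z)\Big)v',
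\]
which is $Y(L_nv,w)v'$ by the iterate formula \cite[Sect.~3.1]{LL}.

Applying the claim to $w_N,\ldots,w_1$ in turn, the Laurent expansion of (\ref{main}) for small $|w_1|>\cdots>|w_N|$ is
\[
\big\bra\big(Y(\cT_{k_1,m_1},w_1)\cdots Y(\cT_{k_N,m_N},w_N)\one\big)(0)\;\tX\big\ket_A .
\]
This is the second formula of \cite{D}.

\section{Proofs}\label{sectProofs}

\subsection{The stress-energy tensor on analytic disks}

Let $\Or$ be supported in a region $A$. By (\ref{move}), the variation
\[
\delta(h):=\frac d{dt}\bra g^h_t\cdot\Or\ket_{g^h_t\cdot A}\Big|_{t=0}
=\bra\nabla_h(\tB_A\Or)\ket-\bra\nabla_h\tB_A\ket\,\bra\Or\ket_A
\]
exists and is real-linear in $h$. For $z\in\C$ off $\p A$ and off the support, $\delta(ah_z)$ is thus a linear combination of $a$ and $\bar a$. Let $K_A(z;\Or)$ be the coefficient of $a$. Then
\begin{equation}\label{split}
\bra T(z)\tB_A\Or\ket=\tau_A(z)\,\bra\Or\ket_A+K_A(z;\Or),\qquad\tau_A(z):=\bra T(z)\tB_A\ket .
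\end{equation}

Let $D\ni z$ be a Jordan domain with $\overline D\subset A$, and put $D^*=\hC\setminus\overline D$. We can evaluate $\bra T(z)\tB_A\tE(\p D)\ket$ by (\ref{split}) on $A$, or by (\ref{split}) on $D^*$. Since $h_z$ is holomorphic on the closure of $D^*$, Conformal invariance gives $K_{D^*}(z;\tB_A)=0$. As $\tB_{D^*}=\tB_D=\tE(\p D)$, comparing the two evaluations gives
\begin{equation}\label{nested}
\tau_D(z)-\tau_A(z)=\frac{K_A(z;\tE(\p D))}{\bra\tE(\p D)\ket_A}.
\end{equation}

An {\em analytic disk} is the image of $\uD$ under a map into $\hC$ that is conformal near $\overline\uD$. Consider the following statement.
\begin{quote}
$(H_n)$ For every analytic disk $A$, the functional $\bra\cdot\ket_A$ is smooth on observables of degree at most $n$. For these, $\bra g\cdot\Or\ket_{g(A)}=\bra\Or\ket_A$ whenever $g$ is conformal near $\overline A$.
\end{quote}
The axioms give $(H_0)$.

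\begin{lemma}[Images]\label{lemImages}
Assume $(H_n)$. Let $A$ be an analytic disk, let $s$ map it conformally onto $\uD$ with $s(z)=0$, and put $p=1/(ss')$ and $q=s^3/s'$. For $\Or$ of degree at most $n$,
\begin{equation}\label{images}
K_A(z;\Or)=s'(z)^2\,\bra(\bL_q-\cL_p)\Or\ket_A .
\end{equation}
Consequently, for $g$ conformal near $\overline A$,
\begin{equation}\label{quad}
K_A(z;\Or)=g'(z)^2\,K_{g(A)}(g(z);g\cdot\Or).
\end{equation}
\end{lemma}

\begin{proof}
In the coordinate $\zeta=s(x)$, the vector fields $p$ and $q$ are $\zeta^{-1}\p_\zeta$ and $\zeta^3\p_\zeta$.

If $h$ is holomorphic on $\overline A$, then $\delta(h)=0$ by $(H_n)$. This applies to all complex multiples of $q$ and of $h_z+s'(z)^2p$.

If $h$ is tangent to $\p A$, then its flow does not move $A$, so $\delta(h)=\bra\nabla_h\Or\ket_A$. This applies to $\beta p-\bar\beta q$ for all $\beta\in\C$, because $\beta\zeta^{-2}-\bar\beta\zeta^2$ is imaginary on the unit circle.

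With $\beta=-s'(z)^2a$ we therefore have
\[
\delta(ah_z)=\delta(\beta p-\bar\beta q)=\beta\,\bra(\cL_p-\bL_q)\Or\ket_A+\bar\beta\,\bra(\bL_p-\cL_q)\Or\ket_A,
\]
and the coefficient of $a$ is (\ref{images}). On $g(A)$, use the map $s\circ g^{-1}$. Its derivative at $g(z)$ is $s'(z)/g'(z)$, and its two vector fields are $g_*p$ and $g_*q$. So (\ref{quad}) follows from (\ref{images}) and $(H_n)$.
\end{proof}

The function $\tau_A$, and $K_A$ in degree $0$, do not involve the constants $c$ and $\tilde c$. We may therefore use them to choose these constants.

\begin{lemma}[Central charge]\label{lemC}
There is a number $c$ such that $\tau_A(z)=\frac c{12}\{s,z\}$ for every analytic disk $A$, every $z\in A\cap\C$ and every conformal map $s$ of $A$ onto $\uD$.
\end{lemma}

\begin{proof}
Both sides transform as quadratic differentials under M\"obius maps. So we may assume that $z=0$ and $A=f(\uD)$, with $f(x)=x+ax^3+O(x^4)$. Then $\{s,0\}=-6a$. Write $S(f)=\tau_{f(\uD)}(0)$.

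Let $0<r<1$. Equation (\ref{quad}) in degree $0$ with $g(x)=ix$ shows that $K_\uD(0;\tE(r\p\uD))$ equals its own negative, hence vanishes. Equation (\ref{quad}) with $g=f$ then gives $K_A(0;\tE(f(r\p\uD)))=0$. By (\ref{nested}), $\tau_{f(r\uD)}(0)=S(f)$.

Put $f_\lambda(x)=f(\lambda x)/\lambda=x+\lambda^2ax^3+O(\lambda^3)$. Since $f_\lambda(\uD)=\lambda^{-1}f(|\lambda|\uD)$, M\"obius covariance now gives
\[
S(f_\lambda)=\lambda^2S(f)\qquad(\lambda\in\C,\ 0<|\lambda|<1).
\]
The left-hand side equals $\bra T(0)\,f_\lambda\cdot\tB_\uD\ket/\bra f_\lambda\cdot\tB_\uD\ket$, so it is smooth at $\lambda=0$. Apply $\p_\lambda^2$ there. The chain rule gives $S(f)=\gamma a$, where $\gamma=\p_tS(x+tx^3)|_{t=0}$ does not depend on $f$. Take $c=-2\gamma$.
\end{proof}

From now on $c$ is this number, and $\tilde c$ is the number given by the twin lemma.

\begin{lemma}[Covariance]\label{lemCov}
$(H_n)$ holds for all $n$, formula (\ref{disk}) holds on analytic disks, and $\tilde c=c$.
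\end{lemma}

\begin{proof}
Assume $(H_n)$. Then (\ref{split}) and Lemmas \ref{lemImages} and \ref{lemC} give (\ref{disk}) for $\Or$ of degree at most $n$. Its right-hand side is smooth, since $s$ can be chosen to depend smoothly on $z$. By (\ref{quad}) and the identity $\{s,z\}=g'(z)^2\{s\circ g^{-1},g(z)\}+\{g,z\}$, we get
\[
\bra T(z)\Or\ket_A=\bra g\cdot(T(z)\Or)\ket_{g(A)}.
\]
Together with the twin statement, this is $(H_{n+1})$.

On $\uD$ the one-point functions of $T$ and $\bar T$ vanish. So (\ref{disk}), (\ref{lieT}) and their twins, with $s(x)=x$, give $\bra T(0)\bar T(y)\ket_\uD=\tilde c/2$ and $\bra\bar T(0)T(y)\ket_\uD=c/2$. The function $\bra T(z)\bar T(y)\ket_\uD$ is continuous at $z=y=0$, so $\tilde c=c$.
\end{proof}

\begin{lemma}[Closing a hole]\label{lemHole}
Let $A_j$ be analytic disks whose complements contain $w\in\C$ and have diameters tending to $0$. Let $\Or$ be supported away from $w$. Let $\nabla^{(j)}$ be a product of a fixed number of derivatives, whose directions converge, locally uniformly on a connected neighborhood of the support, to those of a product $\nabla$. Then
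\[
\bra\nabla^{(j)}\Or\ket_{A_j}\to\bra\nabla\Or\ket,
\]
locally uniformly in the positions of the factors $T$ and $\bar T$ of $\Or$.
\end{lemma}

\begin{proof}
We use induction on the degree. In degree $0$, shrink the neighborhood so that the directions converge uniformly. The maps $(h_1,\ldots,h_p)\mapsto\E[\nabla_{h_1}\cdots\nabla_{h_p}\tX]_{A_j}$ are separately continuous multilinear forms on the Banach space of bounded holomorphic vector fields there. They converge pointwise by Local covering. By the uniform boundedness principle their norms are bounded, so they also converge along convergent arguments.

Now suppose the lemma known up to the degree of $\Or$, and consider $T(z)\Or$. Locally uniform convergence of holomorphic functions passes to their derivatives. So, by the Leibniz rule and (\ref{lieT}), it suffices to prove that
\[
\bra T(z_j)\nabla^{(j)}\Or\ket_{A_j}\to\bra T(z)\nabla\Or\ket\quad\mbox{whenever } z_j\to z,
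\]
locally uniformly in the other positions.

Let $s_j$ map $A_j$ onto $\uD$ with $s_j(z_j)=0$, and put $\sigma_j=s_j/s_j'(z_j)$. By differentiation, (\ref{disk}) also holds with $\nabla^{(j)}\Or$ in place of $\Or$. It reads
\begin{equation}\label{holeward}
\bra T(z_j)\nabla^{(j)}\Or\ket_{A_j}=\Big\bra\Big(\frac c{12}\{\sigma_j,z_j\}-\cL_{1/(\sigma_j\sigma_j')}+|s_j'(z_j)|^4\,\bL_{\sigma_j^3/\sigma_j'}\Big)\nabla^{(j)}\Or\Big\ket_{A_j}.
\end{equation}
In the coordinate $(x-z_j)(z_j-w)/(x-w)$, the domain $A_j$ contains a disk around $0$ of radius $R_j\to\infty$. On it, $\sigma_j$ is univalent, vanishes at $0$ and has derivative $1$ there. The Schwarz lemma gives $|s_j'(z_j)|\leq1/R_j\to0$. Koebe's distortion theorem gives
\[
\sigma_j(x)\to G(x):=\frac{(x-z)(z-w)}{x-w}
\]
locally uniformly on $\hC\setminus\{w\}$. Thus $\{\sigma_j,z_j\}\to0$, and the two new directions in (\ref{holeward}) converge locally uniformly on $\hC\setminus\{z,w\}$.

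By the induction hypothesis, (\ref{holeward}) tends to $-\bra\cL_{1/(GG')}\nabla\Or\ket$. The field $h_z+1/(GG')$ is holomorphic on $\hC$. By (\ref{global}), the limit is $\bra\cL_{h_z}\nabla\Or\ket=\bra T(z)\nabla\Or\ket$.
\end{proof}

\subsection{Proofs of the main results}

Fix $k$, $b$ and $w$, and an observable $\Or$ supported away from $w$. After a translation we may take $w=0$. Let
\[
g_t(x)=x+t\,x^{1-k}\qquad(t\in\C).
\]
This map is conformal on $|x|^k>(k-1)|t|$, because there
\[
\frac{g_t(x)-g_t(y)}{x-y}=1-t\sum_{i=1}^{k-1}x^{-i}y^{i-k}\neq0.
\]
Since $b^k>k-1$, the set $A_{\ep,t}=g_t(\{|x|>b\ep\}\cup\{\infty\})$ is an analytic disk for all $t$ in a neighborhood of $\{|t|\leq\ep^k\}$. Its complement contains $0$ and has diameter $O(\ep)$. At $t=u^k$, its boundary is the hypotrochoid (\ref{hypo}). For small $\ep$ and $t$ define
\[
\Phi_\ep(t)=\bra\Or\ket_{A_{\ep,t}},\qquad\Phi_0(t)=\bra g_t^{-1}\cdot\Or\ket,\qquad\mbox{so that}\quad\bra\tE_k(0,u,b)\,\Or\ket=\Phi_\ep(u^k).
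\]

\paragraph{The expansion.} By Lemma \ref{lemCov}, for $t'$ small,
\[
\Phi_\ep(t+t')=\big\bra(g_t\circ g_{t+t'}^{-1})\cdot\Or\big\ket_{A_{\ep,t}} .
\]
Hence $\Phi_\ep$ is smooth. By the chain rule at $t'=0$, each of its partial derivatives at $t$ is a finite sum of terms $\bra\nabla_{h_1}\cdots\nabla_{h_p}\Or\ket_{A_{\ep,t}}$. The directions $h_i$ do not depend on $\ep$, and are continuous in $t$ outside a fixed small disk around $0$. The same sum, taken at $t=0$ and on the sphere, is the corresponding derivative of $\Phi_0$ at $0$. Lemma \ref{lemHole}, applied to arbitrary sequences $\ep_j\to0$ and $|t_j|\leq\ep_j^k$, therefore gives
\[
\sup_{|t|\leq\ep^k}\big|\p_t^m\p_{\bar t}^{m'}\Phi_\ep(t)-\p_t^m\p_{\bar t}^{m'}\Phi_0(0)\big|\to0\qquad(m,m'\ge0).
\]
In particular, the derivatives of order $M+1$ stay bounded on $|t|\leq\ep^k$. Taylor's formula yields
\begin{equation}\label{taylor}
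\bra\tE_k(0,u,b)\,\Or\ket=\sum_{m+m'\leq M}\frac{u^{km}\bar u^{km'}}{m!\,m'!}\,\p_t^m\p_{\bar t}^{m'}\Phi_\ep(0)+O(\ep^{k(M+1)}),
\end{equation}
and the coefficients tend to $\p_t^m\p_{\bar t}^{m'}\Phi_0(0)$, which does not depend on $b$.

\paragraph{The coefficients.} Put $f_n(x)=-x/(x^k-(k-1)t)^n$. Then
\[
(\p_tg_t^{-1})\circ g_t=-\frac{\p_tg_t}{g_t'}=f_1,\qquad\p_tf_n=n(k-1)f_{n+1},\qquad f_n\big|_{t=0}=\ell_{kn}.
\]
So $\p_t$ acts on $\bra\cL_{f_{\lambda_1}}\cdots\cL_{f_{\lambda_j}}\,g_t^{-1}\cdot\Or\ket$ in two ways. It appends a last part equal to $1$, or it raises some $\lambda_i$ by $1$ and multiplies by $\lambda_i(k-1)$. These are the two terms of (\ref{Crec}). By induction on $m\geq1$,
\[
\p_t^m\Phi_0(t)=\sum_{j\ge1}\ \sum_{\lambda_1+\cdots+\lambda_j=m}C_\lambda\,(k-1)^{m-j}\,\big\bra\cL_{f_{\lambda_1}}\cdots\cL_{f_{\lambda_j}}\,g_t^{-1}\cdot\Or\big\ket .
\]
At $t=0$, (\ref{desc}) gives $\p_t^m\Phi_0(0)=\bra\cT_{k,m}(0)\Or\ket$. In the same way $\p_{\bar t}^m\Phi_0(0)=\bra\bar\cT_{k,m}(0)\Or\ket$.

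\begin{proof}[Proof of Theorem \ref{thmExp}]
Take $\Or=\tB_A\tX$ in (\ref{taylor}), use (\ref{sphere}) and restore $w$. The limit of $a_{0,0}$ is $\bra\tB_A\tX\ket=\E[\tX]_A$. The limits of $a_{m,0}$ and $a_{0,m}$ are $\bra\cT_{k,m}(w)\tX\ket_A$ and $\bra\bar\cT_{k,m}(w)\tX\ket_A$, which are respectively holomorphic and antiholomorphic in $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Take $M=m$ in (\ref{taylor}), multiply by $m!\,u^{-km}$ and average over $\theta$. Only the term with indices $(m,0)$ survives in the sum, and the remainder is $O(\ep^k)$. Hence
\begin{equation}\label{onestep}
\Lim_u\;m!\,u^{-km}\,\bra\tE_k(w,u,b)\,\Or\ket=\bra\cT_{k,m}(w)\,\Or\ket,
\end{equation}
and likewise with $\bar u^{-km}$ and $\bar\cT_{k,m}$. By Lemma \ref{lemHole}, all the estimates above are locally uniform in the positions of the factors $T$ and $\bar T$ of $\Or$. We may therefore integrate over these positions. So (\ref{onestep}) also holds when $\Or$ contains descendants at points other than $w$.

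Now write the left-hand side of (\ref{main}) on the sphere by (\ref{sphere}). Apply (\ref{onestep}) at $w_i$ for $i=N,N-1,\ldots,1$, with $u_1,\ldots,u_{i-1}$ fixed and small, and with
\[
\Or=\tB_A\,\tX\,\prod_{l<i}\tE_{k_l}(w_l,u_l,b_l)\,\prod_{l>i}\cT_{k_l,m_l}(w_l).
\]
Each step replaces one loop variable by its descendant, and the last step gives (\ref{main}). Either chirality may be chosen at each step.
\end{proof}

\subsection{Covariance on arbitrary regions}\label{ssectRough}

It remains to prove the complement, Theorem \ref{thmCov}. Here, and only here, we use the following classical result (\cite{AB}; see also \cite[Ch.~5]{AIM}). Let $\nu$ be bounded, measurable and compactly supported in $\C$. For small $t\in\C$ there is a quasiconformal homeomorphism $\psi_t$ of $\hC$ with $\bar\p\psi_t=t\nu\,\p\psi_t$ and $\psi_t(y)=y+O(1/y)$ at infinity. It is holomorphic in $t$, $\psi_0$ is the identity, and
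\[
\p_t\psi_t(y)\big|_{t=0}=\frac1\pi\int\frac{\nu(\zeta)}{y-\zeta}\,d^2\zeta.
\]

\begin{proof}[Proof of Theorem \ref{thmCov}]
Covariance holds in degree $0$ by Conformal invariance. Assume it on all regions in degree at most $n$, and let $\Or$ have such a degree. Let $D$ be a disk of small radius $\rho$ around $z$, with closure in $A$ and disjoint from the support of $\Or$. Define
\[
\phi_t(x)=x+t\,h_z(x)\quad(x\notin D),\qquad\phi_t(x)=x-t\,\overline{(x-z)}/\rho^2\quad(x\in D).
\]
This is a quasiconformal homeomorphism of $\hC$ for small $t$. Take $\psi_t$ as above, with $\nu\circ g=-\rho^{-2}g'/\overline{g'}$ on $D$ and $\nu=0$ off $g(D)$. For $y\notin g(\overline D)$, the mean value property gives
\[
\p_t\psi_t(y)\big|_{t=0}=-\frac1{\pi\rho^2}\int_D\frac{g'(x)^2}{y-g(x)}\,d^2x=g'(z)^2\,h_{g(z)}(y).
\]
The maps $\psi_t\circ g$ and $\phi_t$ have the same Beltrami coefficient on $A$, so $\psi_t\circ g\circ\phi_t^{-1}$ is conformal on $\phi_t(A)$. By the induction hypothesis,
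\[
\bra\phi_t\cdot\Or\ket_{\phi_t(A)}=\bra\psi_t\cdot g\cdot\Or\ket_{\psi_t(g(A))} .
\]
Applying $\p_t$ at $t=0$, by (\ref{move}) and the chain rule, gives (\ref{quad}) for this $A$ and $g$.

By (\ref{quad}) in degree $0$ and (\ref{nested}), the difference $\tau_D(z)-\tau_A(z)$ transforms under $g$ as a quadratic differential. Lemma \ref{lemC} applies to $D$ and $g(D)$, so
\[
\tau_A(z)=g'(z)^2\,\tau_{g(A)}(g(z))+\frac c{12}\{g,z\}.
\]
Together with (\ref{split}), (\ref{quad}) and their twins, this gives covariance in degree $n+1$. Finally, (\ref{disk}) holds on $\uD$ by Lemma \ref{lemCov}, and covariance under $s$ carries it to every Jordan domain.
\end{proof}

\section{Conclusion}\label{sectConclusion}

We have derived Doyon's reconstruction theorem from the axioms of a conformal restriction system. Once the boundary is regarded as a variable, a small hypotrochoid acts on everything else through the inverse of its exterior conformal map. The descendants are the Taylor coefficients of this action. The method of images shows that this remains true in the presence of stress-energy tensors, and so the curves can be shrunk one after another.

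The shape of the curve played no role in Lemmas \ref{lemImages}--\ref{lemHole}, so these lemmas are available for other families of analytic curves. The limits in Theorem \ref{thmMain} are iterated, as in \cite{D}. A simultaneous limit would seem to require a uniform version of Local covering.

\end{document}
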